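\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathfrak f_{#1}}
\newcommand{\mba}{\mathbf a}
\newcommand{\mbf}{\mathbf f}
\newcommand{\mbk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\sgn}{sgn}
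\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propE}{Proposition}
\renewcommand{\thepropE}{E.\arabic{propE}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Waldspurger formula for all quadratic twists]
{An explicit Waldspurger formula\\ for all quadratic twists of a Hilbert newform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Waldspurger formula, Kohnen--Zagier formula, Hilbert modular forms, theta series}
\subjclass[2020]{Primary: 11F67, 11F41, 11F37, 11F27}

\begin{abstract}
We attach generalized ternary theta series of explicit level to any Hilbert newform with trivial central character. We prove formulas of Waldspurger and of Kohnen--Zagier type, with constants in closed form, which give the central values of all its quadratic twists. There is no condition on the field, the level, the weight or the discriminant, and the number of half-integral weight forms used is the least possible.
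\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real field $F$ and a cuspidal Hilbert newform $g$ over $F$ with trivial central character. Write $\id N$ for its level and $\mathbf{2+2k}$ for its weight. For $l,D\in F^\times$ put
\[
L_{l,D}(s,g)=L(s,g\otimes\chi^l)\,L(s,g\otimes\chi^D).
\]
Sirolli and Tornar\'ia \cite[Theorem 7.1]{ST2} expressed $L_{l,D}(1/2,g)$ through a Fourier coefficient of a generalized theta series depending on $l$. They assume that $\id N$ is non-trivial and has odd exponent wherever the Atkin--Lehner sign is $-1$, that $lD$ is totally negative, and that some unit has the signature of $l$. Moreover, the conductors of $\chi^l$ and $\chi^D$ must be prime to each other and to $2\id N$, and $\chi^D$ must match the Atkin--Lehner signs at the primes of odd exponent.

Our main result, Theorem~\ref{thm:main}, gives such a formula for every $g$ and for every pair $(l,D)$ such that both twists have root number $1$. For the other pairs the central value is zero. The theorem also evaluates the Petersson norm of the theta series, and so yields a Kohnen--Zagier formula at every level and discriminant.

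Corollary~\ref{coro:all} is simpler to state. Call the collection of local signs $\eps_v(D)$ in \eqref{eq:signs} the \emph{type} of $D$. There are $2^{\nu-1}$ types with root number $1$, where $\nu$ counts the places, real ones included, at which $g$ is square integrable. For each such type $\gamma$ we construct a cusp form $f_\gamma\ne0$ of weight $\mathbf{3/2+k}$, corresponding to $g$, such that
\[
L(1/2,g\otimes\chi^D)=2^{\omega(D)}\,\frac{\N(\id a)}{|D|^{\mathbf{k+1/2}}}\,
|\lambda(D,\id a;f_\gamma)|^2
\]
for \emph{every} $D$ of type $\gamma$. Here $(D,\id a)$ is a fundamental discriminant, and $\omega(D)$ counts the primes which divide $\id N$ exactly once and at which $\chi^D$ ramifies. The level of $f_\gamma$ divides $4\id N\rad(\id N)$ if $\id N$ is odd, and $64\id N\rad(\id N)$ in general. No smaller family of forms detects all the central values. We make no claim that the levels are minimal.

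The coefficients of $f_\gamma$ are finite weighted sums over points of ternary lattices. We show that totally definite lattices suffice if and only if $[F:\Q]$ is even or $g$ is square integrable at some prime. In the remaining case we use lattices which are indefinite at one place.

The closest earlier result over totally real fields is the sequel \cite{ST3} to \cite{ST2}. It removes several of the hypotheses above by means of odd characters and skew-holomorphic forms, both of which we use. It still excludes square levels when $[F:\Q]$ is odd, trivial level when $\mbk\neq\mathbf 0$, and every $D$ which ramifies at a prime of $\id N$ that is even or whose square divides $\id N$. All these cases are covered here.

For $F=\Q$, He, Tian and Xiong have obtained formulas of Tunnell--Gross type for arbitrary twist families. We know their work through the account in \cite[Sect.~3]{BT}, which reports that it extends to higher weights and indefinite algebras. As described there, one series is built for each square class at the places dividing $2M\infty$, where $M$ is the conductor of an auxiliary non-vanishing twist. In our construction the primes introduced by the auxiliary twist affect neither the level nor the number of forms.

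Baruch and Mao \cite{BM} proved an adelic Kohnen--Zagier formula, with the same partition into types and with local factors depending on a choice of vectors. They made it explicit for $F=\Q$ and odd square-free level, extending \cite{KZ,Ko}. See also \cite{HI} for Hilbert forms of trivial level, \cite{PT} for level $p^2$, and the recent treatment of Shintani lifts over $\Q$ in \cite{Ch}.

The proof follows the route of \cite{Shi,Gr87,Wa91}: a Fourier coefficient of a theta lift unfolds to toric periods, and Waldspurger's formula \cite{Wa85} evaluates these. At the bad primes we use the test vectors of \cite{Gr88,CST}, together with weight functions which leave only one period. The idea of isolating one period by an orientation is that of He, Tian and Xiong. Our weight functions realize it on an explicit set, in every residue characteristic, and this is what allows us to compute both the level and the norm.

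\medskip
Sect.~\ref{sect:quat} fixes the quaternionic form, and Sect.~\ref{sect:weight} defines the weight functions and the theta series. Its coefficients are computed in Sect.~\ref{sect:coeff} and its norm in Sect.~\ref{sect:norm}. The main theorem and its corollary are in Sect.~\ref{sect:main}. The Epilogue writes the coefficients as finite sums and decides when definite lattices are enough.

\subsection*{Notation summary}

The field $F$ has degree $d$, discriminant $d_F$, ring of integers $\OO$, different $\id d$ and adele ring $\A$. Its real and finite places form the sets $\mba$ and $\mbf$. For $v\in\mbf$ we write $\id p_v$, $\varpi_v$ and $q_v$ for the maximal ideal of $\OO_v$, a uniformizer and the size of the residue field. We often drop the subscript when working at one place. Absolute norms of local or global ideals are written $\N$, and $\rad(\id N)$ is the product of the primes dividing $\id N$. We let $\psi$ be the character of $\A/F$ with real components $e^{2\pi ix}$.

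For $\xi\in F^\times$, the character of $F(\sqrt\xi)/F$ is $\chi^\xi$ and its conductor is $\cond\xi$. Recall that $\cond{\xi,v}$ divides $4\id p_v$. We put $|\xi|^{\mathbf{k+1/2}}=\prod_{\tau\in\mba}|\xi_\tau|^{k_\tau+1/2}$. If the fractional ideal $\id a$ is generated by the finite idele $t$, we call $(\xi,\id a)$ a \emph{discriminant} when every $\xi t_v^2$ is integral and a square modulo $4$. It is \emph{fundamental} when $\xi\id a^2=\cond\xi$, which holds for exactly one $\id a$.

Global $L$-functions have center $1/2$ and no archimedean factors. A superscript $\Sigma$ removes the Euler factors at $\Sigma$, and a subscript $v$ denotes the factor at $v$. For a quaternion algebra $B$, we let $\eps(B_v)$ be $1$ if $B_v$ is split and $-1$ otherwise. Discriminants of quaternion orders are reduced discriminants.

\section{Quaternionic modular forms and toric periods}\label{sect:quat}

Let $\Pi$ be the automorphic representation of $\PGL_2(\A)$ generated by $g$. For $\xi\in F_v^\times$ put
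\begin{equation}\label{eq:signs}
\eps_v(\xi)=\chi_v^\xi(-1)\,\eps(1/2,\Pi_v\otimes\chi_v^\xi)\in\{\pm1\}.
\end{equation}
For $\xi\in F^\times$ the product of these signs is the root number of $g\otimes\chi^\xi$. The function $\eps_v$ takes both values if and only if $\Pi_v$ is square integrable (\cite{Wa91}; see \cite[Sect.~3]{BM}). It equals $(-1)^{k_\tau+1}\sgn(\xi)$ at $\tau\in\mba$, and $1$ at the primes not dividing $\id N$. If $v$ divides $\id N$ exactly once, it equals $1$ when $\chi^\xi_v$ is ramified, and takes opposite values on the two unramified square classes.

Fix $D_0,l\in F^\times$ such that $g\otimes\chi^{D_0}$ and $g\otimes\chi^l$ have root number $1$. Fix a finite set $\Sigma\subseteq\mbf$ such that
\begin{equation}\label{eq:Sigma}
\id p_v^2\nmid\id N,\qquad \eps_v(D_0)=1,\qquad v\nmid\gcd(\cond l,2\id N)
\qquad\text{for all }v\in\mbf\smallsetminus\Sigma .
\end{equation}
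This is no restriction on $g$, $l$ or $D_0$, because the set of primes dividing $2\id N$ always qualifies. A prime outside $\Sigma$ will be called \emph{Steinberg} if it divides $\id N$, and \emph{good} otherwise.

Let $\DD$ be the set of $D\in F^\times$ of the same type as $D_0$ for which $D/D_0$ is a square at every $v\in\Sigma$. The $\Sigma$-part of $\cond D$ is the same for all $D\in\DD$, and we call it $\cond\DD$. Let $(l,\id b)$ be fundamental, let $t_0$ be a finite idele generating $\id b$, and put $l_v=l\,t_{0,v}^2$ for $v\in\mbf$. Thus $l_v$ generates $\cond{l,v}$.

Let $B/F$ be the quaternion algebra with
\[
\eps(B_v)=\eps_v(l)\,\eps_v(D_0)\qquad\text{for all }v,
\]
and let $G=B^\times/F^\times$. Since $\Pi$ is square integrable wherever $B$ ramifies, $\Pi\otimes\chi^l$ has a Jacquet--Langlands transfer $\sigma$ to $G(\A)$. A real place ramifies in $B$ exactly when $lD_0$ is negative there.

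Let $W\subseteq B$ be the space of elements of trace zero, with the quadratic form $y\mapsto y^2$. Locally and globally, the elements with a given nonzero square form at most one orbit under conjugation. The stabilizer of such a $y$ is $T=K^\times/F^\times$, where $K=F[y]$, and $B=K\oplus K^\perp$, where $K^\perp$ consists of the elements anticommuting with $y$. For $D\in\DD$ the number $lD$ is not a square at any ramified place of $B$, so $lD=y^2$ for some $y\in W$.

\begin{prop}\label{prop:TS}
Let $y\in W_v$ with $y^2=l\xi\ne0$, and let $T$ be its stabilizer. Then $\Hom_T(\sigma_v,\C)$ is a line if $\eps(B_v)=\eps_v(l)\eps_v(\xi)$, and is zero otherwise. The invertible elements of $K^\perp$ act on this line by
\[
\eps(B_v)\,\eps(1/2,\Pi_v\otimes\chi^l_v)=\chi_v^l(-1)\,\eps_v(\xi).
\]
\end{prop}

The first assertion is the theorem of Tunnell and Saito \cite{Tu,Sa}. The second is \cite[Theorem 4]{Pr}; for split $T$ it is the local functional equation.

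\subsection*{Test vectors}

We choose a unit vector $\varphi_v\in\sigma_v$ at each place and an order $R_v\subseteq B_v$ at each prime, with almost all $R_v$ coming from one global order. We let $\varphi\in\sigma$ be a nonzero multiple of $\otimes_v\varphi_v$.

At a good prime we take $R_v\simeq M_2(\OO_v)$, and $\varphi_v$ is the vector on which $R_v^\times$ acts by $\chi^l_v\circ\nrd$.

At a Steinberg prime we take $R_v$ of discriminant $\id p_v$. Here $\chi^l_v$ is unramified and $\eps(B_v)=\eps(1/2,\Pi_v\otimes\chi_v^l)$. So $\sigma_v$ is trivial if $B_v$ is ramified, and otherwise it is the twist of the Steinberg representation by the unramified character of order $2$. In both cases the normalizer of $R_v$ fixes a line, in which we take $\varphi_v$, and
\begin{equation}\label{eq:St}
L_v(1/2,g\otimes\chi^l)=(1+\eps(B_v)/q_v)^{-1},\qquad L_v(1,\Ad g)=\zeta_v(2).
\end{equation}

Let $v\in\Sigma$. Choose a generator $D_v$ of $\cond{D_0,v}$ in the square class of $D_0$, and $y_v\in W_v$ with $y_v^2=l_vD_v$. Let $K=F_v[y_v]$, with maximal order $\OO_K$ and discriminant $\cond K=\cond{lD_0,v}$. Put
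\[
\id c_v=2\id p_v\cap\cond{l,v},\qquad \id n_v=\id N_v\cap\id c_v^2 .
\]
The conductor of $\Pi_v\otimes\chi_v^l$ divides $\id N_v\cap\cond{l,v}^2$, and hence divides $\id n_v$. For an $\OO_K$-lattice $M\subseteq K^\perp$, let $\id m(M)$ be the fractional ideal generated by the $\mu^2$ with $\mu\in M$.
\begin{itemize}
\item If $K$ is a field, these lattices form a chain. Let $M_v$ be the smallest one with $\cond K\id m(M_v)\supseteq\id n_v$. Let $\varphi_v$ be fixed by $K^\times$, as Proposition~\ref{prop:TS} allows.
\item If $K$ is split, identify it with the diagonal in $B_v=M_2(F_v)$ and let $M_v=\smat{0&\OO_v\\ \id n_v&0}$. Let $\varphi_v$ be the characteristic function of $\OO_v^\times$ in the Kirillov model for an unramified additive character.
\end{itemize}
In both cases put $R_v=\OO_K\oplus M_v$ and $\id r_v=\cond K\id m(M_v)$. Note that $\id r_v$ divides $\id n_v$.

\begin{lemma}\label{lem:order}
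For $v\in\Sigma$ we have $2\id m(M_v)\subseteq\id c_v$ and $\id m(M_v)\subseteq\id p_v$. The lattice $R_v$ is an order of discriminant $\id r_v$, and $R_v^\times=(1+M_v)\OO_K^\times$ fixes $\varphi_v$.
\end{lemma}

\begin{proof}
Write $\id m=\id m(M)$. If $K$ is split or ramified then $\cond K\id m=\id n$, and if it is inert then $\id m$ is $\id n$ or $\id p^{-1}\id n$. In every case $4\id p\id m\subseteq\id n\subseteq2\id p\id c$, so $2\id m\subseteq\id c\subseteq2\id p$. Hence $\id m\subseteq\id p$ and $R$ is an order. Its discriminant is $\cond K\id m$, and the description of its units follows from $\nrd(x+\mu)=\nrd(x)-\mu^2$ for $x\in K$, $\mu\in K^\perp$.

Let $\id p^n$ be the conductor of $\Pi_v\otimes\chi_v^l$. Suppose that $K$ is split. If $n\ge2$ the local $L$-factor is $1$, and $\varphi_v$ is the newvector. If $n\le1$ the $L$-factor has degree $2-n$, and $\varphi_v$ is an oldvector of level $\id p^2$. Since $\id p^n$ and $\id p^2$ divide $\id n$, the group $R^\times$ fixes $\varphi_v$.

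Suppose that $K$ is a field. There is an order $R'\supseteq\OO_K$, of discriminant dividing $\id n$, whose units fix $\varphi_v$. Indeed, for $n>0$ there is an order of discriminant $\id p^n$ containing $\OO_K$, and its units fix the $K^\times$-invariant vector, by \cite[Proposition 3.8]{CST} (see also \cite{Gr88}). For $n=0$ take the intersection of the one or two maximal orders containing $\OO_K$. Their spherical vectors are linearly independent and can be scaled so that $K^\times$ permutes them, and then their sum is a nonzero multiple of $\varphi_v$.

Let $M'$ be the projection of $R'$ to $K^\perp$. The lattices $R'$ and $\OO_K\oplus M'$ have the same volume, so $R'$ has discriminant $\cond K\id m(M')$. By minimality, $M\subseteq M'$. Given $\mu\in M$, choose $x\in K$ with $x+\mu\in R'$. Then $\nrd(x)=\nrd(x+\mu)+\mu^2$ is integral, so $x\in\OO_K$ and $\mu\in R'$. Thus $R\subseteq R'$.
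\end{proof}

At a ramified real place $\tau$ we fix $y_\tau\in W_\tau$ with $y_\tau^2=-1$, and take $\varphi_\tau$ fixed by its stabilizer. At a split real place we put $y_\tau=\smat{1&0\\0&-1}$, and take $\varphi_\tau$ holomorphic of weight $2+2k_\tau$.

\subsection*{Central values}

At a prime, we give volume $1$ to the image $U_v$ of $R_v^\times$ in $G_v$, and to the image of $\OO_K^\times$ in a torus $T$. At a real place, compact groups have volume $1$ and $\R^\times$ has the measure $dt/|t|$. On $\PGL_2(\R)$ we use the measure which induces the hyperbolic area on $\C\smallsetminus\R$. Adelic groups have the product measures, and $\ip{\varphi,\varphi}=\int_{G(F)\backslash G(\A)}|\varphi|^2$.

Write $\eta=\chi^{lD}$ for $D\in\DD$, and let $e_v$ be $2$ if $\eta_v$ is ramified and $1$ otherwise. For $v\in\Sigma$ neither $\eta_v$ nor $e_v$ depends on $D$. Define two local constants by the following table.
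\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
v&\kappa_v&c_v\\ \hline
\text{good}&1&1\\
\text{Steinberg}&\zeta_v(2)\,q_v^{-1}(1-\eps(B_v)/q_v)&q_v/4\\
\text{in }\Sigma&\zeta_v(2)\,\N(\id r_v)^{-1}L(1,\eta_v)^{-1}&
\N(\id r_v)\,\N(\cond{l,v}\cond{D_0,v}\cond{lD_0,v}^{-1})^{1/2}/(4e_v)\\
\text{real, ramified}&2\pi&1/(2\pi)\\
\text{real, split}&\pi&(2k_v+1)!\big/\bigl(4^{k_v+1}\pi\,k_v!^2\bigr)
\end{array}
\]
For a torus $T\subseteq G_v$ attached to $lD$ and a unit vector $\varphi'_v\in\sigma_v$ put
\[
\alpha_v(\varphi_v')=\int_{T}\ip{\sigma_v(t)\varphi'_v,\varphi'_v}\,dt,
\qquad
\alpha_v^\natural(\varphi'_v)=\frac{L(1,\eta_v)\,L_v(1,\Ad g)}{\zeta_v(2)\,L_{l,D,v}(1/2,g)}\,\alpha_v(\varphi_v').
\]

\begin{thm}[Waldspurger]\label{thm:W}
Let $D\in\DD$, let $T$ be the stabilizer of some $y\in W$ with $y^2=lD$, and let $\PP(\varphi')=\int_{T(F)\backslash T(\A)}\varphi'(t)\,dt$. If $\varphi'\in\sigma$ is a multiple of a tensor product of unit vectors $\varphi'_v$, then
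\[
|\PP(\varphi')|^2=\frac{\N(\cond{lD})^{1/2}}{2d_F}\,
\frac{L_{l,D}(1/2,g)}{L(1,\Ad g)}\,\ip{\varphi',\varphi'}
\prod_{\tau\in\mba}\kappa_\tau\alpha_\tau(\varphi'_\tau)
\prod_{v\in\mbf}\kappa_v\alpha_v^\natural(\varphi'_v).
\]
\end{thm}

\begin{proof}
We only have to convert the measures. In the normalization of \cite[Sect.~2]{CST}, the formula of \cite[Proposition 7]{Wa85} reads
\[
\frac{|\PP(\varphi')|^2}{\ip{\varphi',\varphi'}}
=\frac{\Lambda_F(2)\,\Lambda_{l,D}(1/2,g)}{2\,\Lambda(1,\Ad g)}\prod_{v}\alpha_v^\natural(\varphi_v'),
\]
where $\Lambda$ indicates that the archimedean factors are included. When $lD$ is a square, the same identity follows from Hecke's integral and the Rankin--Selberg formula for the norm \cite[Proposition 6]{Wa85}, because then $\alpha_v=|\int\varphi'_v|^2/\int|\varphi'_v|^2$ in the Kirillov model.

Let $s$ be the number of ramified real places. In this identity the measure on $T(\A)$ is $2^s(d_F\N(\cond{lD}))^{-1/2}$ times ours. The measure on $G(\A)$ is the Tamagawa measure. By the local volume computations of Eichler's mass formula \cite[Chaps.~26 and 29]{Vo}, it is
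\[
d_F^{-3/2}\,\zeta_F(2)^{-1}\,(4\pi^2)^s\,\pi^{d-s}\prod_{v\in\mbf}\kappa_v
\]
times ours. Finally $\prod_\tau L(1,\eta_\tau)=\pi^{-s}$. Substituting these values gives the result.
\end{proof}

\section{Weight functions and forms of half-integral weight}\label{sect:weight}

We work on the metaplectic extension of $\SL_2(\A)$ by the unit circle. Let $n(b)$ and $n^-(b)$ be the canonical lifts of $\smat{1&b\\0&1}$ and $\smat{1&0\\b&1}$. Let $m(t)$ be the lift of $\smat{t&0\\0&t^{-1}}$ which acts by $\phi(x)\mapsto|t|^{1/2}\phi(tx)$ in the Weil representation of the form $x^2$. In the Weil representation of the form $y^2/l$ on $W$ we then have
\begin{equation}\label{eq:weil}
(n(b)\Phi)(y)=\psi(by^2/l)\,\Phi(y),\qquad
(m(t)\Phi)(y)=\chi^l(t)\,|t|^{3/2}\,\Phi(ty),
\end{equation}
and the Weyl element acts by a multiple of the Fourier transform.

A genuine cusp form $f$ has \emph{level} $\id M$ and \emph{character} $\chi$ if, for every prime $v$, it is fixed by $n(\id d_v^{-1})$ and $n^-(\id d_v\id M_v)$, and $m(u)$ acts on it by $\chi_v(u)$ for $u\in\OO_v^\times$. It has \emph{weight} $\mathbf{3/2+k}$ and \emph{signature} $(s_\tau)\in\{\pm1\}^\mba$ if at each $\tau$ it has weight $s_\tau(3/2+k_\tau)$, and is holomorphic or antiholomorphic according to $s_\tau$. Up to normalization these are the skew-holomorphic forms of \cite[Sect.~2]{ST3}, where it is explained how to turn them into holomorphic forms. For a finite idele $t$ generating $\id a$ and for $a\in\R_{>0}^\mba$, the Fourier coefficients are defined by
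\begin{multline}\label{eq:lambda}
\int_{F\backslash\A}f\bigl(n(b)m(ta)\bigr)\,\psi(-Db)\,db\\
=\chi(t)\,\N(\id a)^{-1/2}\,\lambda(D,\id a;f)\prod_{\tau\in\mba}a_\tau^{k_\tau+3/2}e^{-2\pi|D_\tau|a_\tau^2}.
\end{multline}
We let $\ip{f,f}$ be the mean of $|f|^2$ over $\SL_2(F)\backslash\SL_2(\A)$.

We recall the following results of Waldspurger (\cite{Wa91}; see \cite[Sect.~3]{BM}). If $L(1/2,g\otimes\chi^D)\ne0$, the theta lift of $\Pi\otimes\chi^D$ with respect to $\psi(D\,\cdot)$ is an irreducible cuspidal representation $\widetilde\Pi^\gamma$ which depends only on the type $\gamma$ of $D$. Its Fourier coefficients vanish at elements of other types. The $\widetilde\Pi^\gamma$ are all the cuspidal representations whose component at almost every $v$ is the lift of $\Pi_v$ with respect to $\psi$. We say that $f$ \emph{corresponds to $g$} if it lies in their sum. This holds for all theta lifts of $\sigma$ with respect to the form $y^2/l$.

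\medskip

Fix a unitary Hecke character $\chi$ such that, at each prime, $\chi_v$ is unramified if $\eps_v(D_0)=1$, and is odd and trivial on $1+2\id p_v$ otherwise. It exists because $-1\notin1+2\id p_v$, and because characters of the compact subgroup $\widehat\OO^\times$ extend to the idele class group. For an order $R$ put $L(R)=\{x-\bar x:x\in R\}$. If $x$ is integral and $x-\bar x\in L(R)$, then $x\in R$.

We define the \emph{weight function} $w_v:W_v\to\C$ as follows.
\begin{itemize}
\item If $v\notin\Sigma$ and $v\nmid\cond l$, it is the characteristic function of $L(R_v)$.
\item If $v\notin\Sigma$ and $v\mid\cond l$, then $v$ is good and odd, and we use the function of \cite{MRT,ST2}. It is supported on the $y\in L(R_v)$ whose reduction is nilpotent and nonzero. There $w_v(y)=\chi_v^l(\det(yx,x))$, for any $x\in\OO_v^2$ making the determinant a unit. For $a\in\OO_v^\times$ and $u\in R_v^\times$ it satisfies
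\begin{equation}\label{eq:genus}
w_v(a\,uyu^{-1})=\chi_v^l(a\nrd u)\,w_v(y).
\end{equation}
\item If $v\in\Sigma$, it is supported on $(\OO_v^\times+2M_v)\,y_v$, where
\[
w_v\bigl((a+2\mu)\,y_v\bigr)=\chi_v\chi_v^l(a),\qquad a\in\OO_v^\times,\ \mu\in M_v .
\]
\end{itemize}

\begin{lemma}\label{lem:orbit}
For $v\in\Sigma$, the support of $w_v$ consists of the elements $a\,uy_vu^{-1}$ with $a\in\OO_v^\times$ and $u\in R_v^\times$, and $w_v(a\,uy_vu^{-1})=\chi_v\chi_v^l(a)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order} it is enough to consider $u=1+\mu$ with $\mu\in M$. As $\mu$ anticommutes with $y_v$,
\[
(1+\mu)\,y_v\,(1+\mu)^{-1}=\frac{1+\mu^2}{1-\mu^2}\Bigl(1+\frac{2\mu}{1+\mu^2}\Bigr)y_v .
\]
The first factor on the right lies in $1+2\id m(M)\subseteq1+\id c$, where $\chi_v\chi_v^l$ is trivial. It remains to see that $\mu\mapsto\mu/(1+\mu^2)$ maps $M$ onto $M$. Given $\mu'\in M$, we have $\mu'^2\in\id p$, so Hensel's lemma gives $s\in1+\id p$ with $s=1+s^2\mu'^2$. Then $\mu=s\mu'$ is a preimage.
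\end{proof}

For $v\in\mbf$ put $\Phi_v(y)=w_v(t_{0,v}y)$. At a ramified real place, let $P_\tau$ be the zonal harmonic polynomial of degree $k_\tau$ with axis $y_\tau$ and $P_\tau(y_\tau)=1$, and put
\[
\Phi_\tau(y)=(2k_\tau+1)\,P_\tau(y)\,e^{-2\pi|y^2/l_\tau|}.
\]
At a split real place we use Shintani's function
\[
\Phi_\tau\smat{a&b\\c&-a}=2|l_\tau|^{-1/2}\Bigl(a-i\,\frac{b+c}2\Bigr)^{k_\tau+1}e^{-\pi(2a^2+b^2+c^2)/|l_\tau|}.
\]
Each is a Gaussian times a harmonic polynomial on a definite subspace, and has weight $\sgn(D_{0,\tau})(3/2+k_\tau)$. With $\Phi=\otimes_v\Phi_v$, our theta series is the function on the metaplectic group given by
\begin{equation}\label{eq:theta}
f^l_\DD(\beta)=\int_{G(F)\backslash G(\A)}\sum_{y\in W}(\beta\Phi)(h^{-1}yh)\,\varphi(h)\,dh .
\end{equation}
Let $\id c$ be the ideal with components $\id c_v$ at $\Sigma$ and trivial elsewhere, and put
\begin{equation}\label{eq:level}
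\id M=4\,\cond\DD\lcm(\id N,\id c^2).
\end{equation}
This ideal depends on $l$ only through its ramification at the even primes of $\Sigma$.

\begin{lemma}\label{lem:level}
For every prime $v$, the function $\Phi_v$ is fixed by $n(\id d_v^{-1})$ and $n^-(\id d_v\id M_v)$, and $m(u)\Phi_v=\chi_v(u)\Phi_v$ for $u\in\OO_v^\times$. On its support $y^2/l$ is integral and a square modulo $4$, and lies in $D_v(\OO_v^\times)^2$ if $v\in\Sigma$.
\end{lemma}

\begin{proof}
After rescaling we may work with $w_v$ and the form $Q(y)=y^2/l_v$. The action of $m(u)$ follows from \eqref{eq:weil}. The claim on the support follows from Lemma~\ref{lem:orbit} if $v\in\Sigma$, and is clear at the odd primes outside $\Sigma$. At the remaining primes $l_v$ is a unit and a square modulo $4$, and $(x-\bar x)^2=\trd(x)^2-4\nrd(x)$. Invariance under $n(\id d^{-1})$ follows.

For $n^-(\id{dM})$ we must show that $Q$ takes values in $\id M^{-1}$ on the support of $\widehat w_v$. Here the Fourier transform is taken with respect to $\trd(yy')/l_v$ and an unramified additive character.

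Let $v\notin\Sigma$ and $v\nmid\cond l$. The dual of $L(R)$ is $\frac12(R^\sharp\cap W)$, where $R^\sharp$ is the trace dual of $R$. As $R$ is hereditary, $R^\sharp$ has reduced norm $\id N^{-1}$, so the values lie in $(4\id N)^{-1}$.

Let $v\notin\Sigma$ and $v\mid\cond l$; here we argue as in \cite{ST2}. The function $\widehat w_v$ is supported on $L(R)$, the dual of $\id pL(R)$, and transforms under $R^\times$ as in \eqref{eq:genus}. If $y\in L(R)$ and $y^2$ is a unit, some $u\in\OO_v[y]^\times$ has $\chi^l_v(\nrd u)=-1$, and so $\widehat w_v(y)=0$. Hence the values are integral.

Let $v\in\Sigma$. Then $w_v$ is periodic under the orthogonal sum $\id cy_v\oplus2My_v$. Since $Q(ay_v)=D_va^2$, the values on the dual of the first summand lie in $(4D_v\id c^2)^{-1}$. The second summand is isometric to $\OO_K$ with the form $c\nrd$, where $c$ generates $4D_v\id m(M)$. The values on its dual lie in $(c\,\cond K)^{-1}=(4D_v\id r)^{-1}$. Both $\id c^2$ and $\id r$ divide $\id n$, and $\id M_v=4D_v\id n$.
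\end{proof}

\section{Fourier coefficients and toric periods}\label{sect:coeff}

Write $G_\tau^0$ and $T^0$ for identity components. If $T$ is the stabilizer of $y_\tau$, then $T\backslash G_\tau=T^0\backslash G_\tau^0$.

\begin{lemma}\label{lem:real}
Let $\tau\in\mba$, let $T$ be the stabilizer of $y_\tau$, and let $\ell$ be a continuous $T^0$-invariant linear form on $\sigma_\tau$. For $\rho>0$,
\[
\int_{T^0\backslash G_\tau^0}\Phi_\tau(\rho\,h^{-1}y_\tau h)\,\ell(\sigma_\tau(h)\varphi_\tau)\,dh
=\rho^{k_\tau}e^{-2\pi\rho^2/|l_\tau|}\,\ell(\varphi_\tau).
\]
Moreover $\kappa_\tau\alpha_\tau(\varphi_\tau)=c_\tau^{-1}$.
\end{lemma}

\begin{proof}
In the ramified case $\ell(\sigma(h)\varphi_\tau)=P_\tau(h^{-1}y_\tau h)\,\ell(\varphi_\tau)$, the mean of $P_\tau^2$ on the sphere is $1/(2k+1)$, and $\alpha_\tau=1$.

In the split case the integrand is right $\SO(2)$-invariant, so we integrate over $h=\smat{1&x\\0&1}$ with the measure $dx$. The holomorphic function on the upper half-plane $\HH$ attached to $h\mapsto\ell(\sigma(h)\varphi_\tau)$ is homogeneous of degree $-k-1$. Hence $\ell(\sigma(h)\varphi_\tau)=(1-ix)^{-k-1}\ell(\varphi_\tau)$, while
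\[
\Phi_\tau(\rho\,h^{-1}y_\tau h)=2|l|^{-1/2}\rho^{k+1}(1-ix)^{k+1}e^{-2\pi\rho^2(1+2x^2)/|l|}.
\]
The first formula is now a Gaussian integral. In the Kirillov model $\varphi_\tau$ is a multiple of $t^{k+1}e^{-2\pi t}$ on $t>0$, which gives $\alpha_\tau=4^{k+1}k!^2/(2k+1)!$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $v\in\mbf$ and $D\in\DD$. Let $y\in W_v$ be such that $y^2$ lies in the square class of $lD$ and generates $\cond{l,v}\cond{D,v}$. After replacing $y$ by a conjugate, with stabilizer $T$, we have $|w_v(y)|=1$ and there is $m_v>0$ such that
\[
\int_{T\backslash G_v}w_v(h^{-1}yh)\,\ell(\sigma_v(h)\varphi_v)\,dh=m_v\,w_v(y)\,\ell(\varphi_v)
\]
for all $\ell\in\Hom_T(\sigma_v,\C)$. Moreover
\[
\kappa_v\,m_v^2\,\alpha_v^\natural(\varphi_v)=\frac{\N(\cond{l,v}\cond{D,v}\cond{lD,v}^{-1})^{1/2}}{c_v}\cdot
\begin{cases}
1,&v\text{ good},\\
e_v^{-1},&v\text{ Steinberg},\\
L_v(1,\Ad g)/L_{l,D,v}(1/2,g),&v\in\Sigma.
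\end{cases}
\]
\end{lemma}

\begin{proof}
Let $K=F_v[y]$ and $X=\{h:w_v(h^{-1}yh)\ne0\}$. The integrand is right $U$-invariant, and $T\backslash ThU$ has volume $[\OO_K^\times:(K\cap hRh^{-1})^\times]$. Outside $\Sigma$ we find $X$ from Eichler's classification of local optimal embeddings \cite[Chap.~30]{Vo}.

We shall use the values $s_n$, at distance $n$ in the tree, of the spherical function with Satake parameters $z^{\pm1}$. The Hecke relations give
\begin{equation}\label{eq:sph}
1+s_1=\frac{(1+zq^{-1/2})(1+z^{-1}q^{-1/2})}{1+q^{-1}},\quad
1-s_2=\frac{(1-z^2q^{-1})(1-z^{-2}q^{-1})}{1+q^{-1}}.
\end{equation}

\emph{Good primes dividing at most one of $\cond l$, $\cond D$.} Here $y=x-\bar x$ with $\OO_K=\OO_v[x]$, and $h\in X$ means that $\OO_K\subseteq hRh^{-1}$. So we may assume $X=TU$, and $m_v=1$. If $K$ is unramified, $\alpha^\natural_v=1$ is the unramified computation of \cite{Wa85}. If $K$ is ramified, exactly one of $\Pi_v\otimes\chi_v^l$ and $\Pi_v\otimes\chi_v^D$ is unramified, and the other has trivial $L$-factor. Since $\chi^l\circ\nrd=\chi^D\circ\nrd$ on $T$, we get $\alpha_v=1+s_1$ for the unramified one. By \eqref{eq:sph}, again $\alpha_v^\natural=1$.

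\emph{Good primes dividing both.} Here $K$ is unramified, and $h\in X$ means that $K\cap hRh^{-1}=\OO_v+\id p\OO_K$. So we may assume $X=TU$, and $m_v=q-\eta(\varpi)=q/L(1,\eta)$. On a coset of $\OO_K^\times$ in $T$ other than the trivial one, the distance by which the vertex $R$ is moved is constant. Such a coset does not contribute to $\alpha_v$, as $\chi^l\circ\nrd$ is non-trivial on $\OO_K^\times$. The elements of $\OO_K^\times\smallsetminus R^\times$ move the vertex by $2$. Hence
\[
\alpha_v=\frac{1-s_2}{m_v}=\frac{\zeta_v(2)}{m_v\,L_v(1,\Ad g)}.
\]
As $L_{l,D,v}=1$, we obtain $m_v^2\alpha_v^\natural=q$, as claimed.

\emph{Steinberg primes.} Again $h\in X$ means that $\OO_K\subseteq hRh^{-1}$. If $K$ is unramified, then $\eps(B_v)=\eps_v(l)\eps_v(D)=\eta(\varpi)$. So after conjugation $X$ consists of $2/e_v$ double cosets, represented in the normalizer of $R$, and $m_v=2/e_v$. If $K$ is a field, $T$ normalizes $R$ and $\alpha_v=e_v$. If $K$ is split, the Kirillov model gives $\alpha_v=L_v(1/2,g\otimes\chi^l)^2/\zeta_v(2)$. In all cases \eqref{eq:St} gives $\kappa_v\alpha_v^\natural=e_v/q$, as claimed.

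\emph{Primes in $\Sigma$.} We may take $y=ay_v$ with $a$ a unit. Let $j\in K^\perp$ be invertible, so that $j^{-1}yj=-y$. By Lemma~\ref{lem:orbit}, $X=TU\cup TjU$. The two double cosets are distinct, since $R^\times\cap K^\perp$ is empty, and each has volume $1$. By Proposition~\ref{prop:TS} and the choice of $\chi$,
\[
w_v(-y)\,\ell(\sigma(j)\varphi_v)=\chi_v(-1)\,\eps_v(D_0)\,w_v(y)\,\ell(\varphi_v)=w_v(y)\,\ell(\varphi_v).
\]
Hence $m_v=2$. The choice of $\varphi_v$ gives $\alpha_v=e_v$, whether or not $K$ is a field, and the formula follows.
\end{proof}

\begin{prop}\label{prop:coeff}
The function $f=f^l_\DD$ is a cusp form of weight $\mathbf{3/2+k}$, level $\id M$ and character $\chi$, with the signature of $D_0$. The coefficient $\lambda(D,\id a;f)$ vanishes unless $D\in\DD$ and $(D,\id a)$ is a discriminant.

Let $D\in\DD$, let $(D,\id a)$ be fundamental with $\id a$ generated by $t$, and let $y\in W$ satisfy $y^2=lD$. Choose $h_0\in G(\A)$ such that $h_0^{-1}yh_0$ is a positive multiple of $y_\tau$ at each $\tau\in\mba$, and $tt_0\,h_0^{-1}yh_0$ is a conjugate as in Lemma~\ref{lem:finite} at each prime. Then
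\begin{equation}\label{eq:coeff}
|\lambda(D,\id a;f)|=\N(\id a)^{-1}\,|lD|^{\mbk/2}\,|\PP(\sigma(h_0)\varphi)|\prod_{v\in\mbf}m_v .
\end{equation}
\end{prop}

\begin{proof}
The $D$-th Fourier coefficient of $f$ at $\beta$ is obtained by restricting the sum in \eqref{eq:theta} to $y^2=lD$. Everything converges absolutely, since $\varphi$ decays rapidly when the quotient is not compact. For $D=0$, the term $y=0$ contributes a multiple of $\int\varphi=0$. The stabilizer of a nonzero nilpotent is a unipotent radical, so these contribute nothing either. Thus $f$ is cuspidal.

For $D\ne0$ the coefficient is zero if $lD$ is not represented. Otherwise it unfolds to
\begin{equation}\label{eq:unfold}
\int_{T(\A)\backslash G(\A)}(\beta\Phi)(h^{-1}yh)\,\PP(\sigma(h)\varphi)\,dh .
\end{equation}
By Proposition~\ref{prop:TS} this vanishes unless $D$ has the type of $D_0$, and in particular its signature. Take $\beta=m(a)\beta'$, with $a\in\R_{>0}^\mba$ and $\beta'$ non-archimedean. Lemma~\ref{lem:real} with $\rho=a_\tau|l_\tau D_\tau|^{1/2}$ shows that \eqref{eq:unfold} depends on $a$ as in \eqref{eq:lambda}. Hence $f$ is holomorphic or antiholomorphic in each variable, as required. Lemma~\ref{lem:level} gives the level, the character and the remaining vanishing statements.

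Finally take $\beta=m(ta)$, and apply Lemmas~\ref{lem:real} and~\ref{lem:finite} to \eqref{eq:unfold} one place at a time. Comparing with \eqref{eq:weil} and \eqref{eq:lambda} gives \eqref{eq:coeff}.
\end{proof}

\section{The Petersson norm}\label{sect:norm}

In coordinates with respect to a basis $y_1,y_2,y_3$ of $W_v$, put
\[
dy=\bigl|\det(\trd(y_iy_j))/32\bigr|_v^{1/2}\,dx_1\,dx_2\,dx_3,
\]
where $dx$ is Lebesgue measure or gives $\OO_v$ volume $1$. The Tamagawa measure on $W(\A)$ is $d_F^{-3/2}$ times the product of these measures. If $R$ is a local order of discriminant $\id r$, then $L(R)$ has volume $\N(\id r)^{-1}$. Put
\[
Z_v(\phi)=\int_{G_v}\int_{W_v}\phi(h^{-1}yh)\,\overline{\phi(y)}\,\ip{\sigma_v(h)\varphi_v,\varphi_v}\,dy\,dh .
\]
The Rallis inner product formula states, for $f=f^l_\DD$, that
\begin{equation}\label{eq:rallis}
\frac{\ip{f,f}}{\ip{\varphi,\varphi}}=\frac{L(1/2,g\otimes\chi^l)}{d_F^{3/2}\,\zeta_F(2)}
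\prod_{\tau\in\mba}Z_\tau(\Phi_\tau)\prod_{v\in\mbf}\frac{\zeta_v(2)\,Z_v(\Phi_v)}{L_v(1/2,g\otimes\chi^l)} .
\end{equation}
See \cite{Ya} for the general formula and \cite[Sect.~2]{Qiu} for its form on $\PGL_2$. The constant is the same for all $B$, since it comes from the Siegel--Weil formula for the split space $W\perp(-W)$. Both sides scale in the same way with the Haar measure on $G(\A)$.

Define $C=2d_F\prod_vc_v$ and
\[
C'=\frac{2}{d_F^{1/2}\,\zeta_F(2)\,\N(\cond\DD)}
\prod_{v\in\Sigma\text{ or }v\mid\id N}\frac{q_v}{2(q_v+1)}\;
\prod_{\tau\in\mba}\frac{\Gamma(k_\tau+3/2)}{2\,(4\pi)^{k_\tau+3/2}} .
\]
Note that $C'$ does not depend on $l$.

\begin{prop}\label{prop:norm}
We have
\[
\ip{f^l_\DD,f^l_\DD}=\frac{C'}{C}\,\N(\id b)\,|l|^{\mathbf{k+1/2}}\,L^\Sigma(1/2,g\otimes\chi^l)\,\ip{\varphi,\varphi}.
\]
\end{prop}

\begin{proof}
At a prime, $Z_v(\Phi_v)=\N(\id b_v)^3Z_v(w_v)$. Abbreviate $L_v=L_v(1/2,g\otimes\chi^l)$, and note that $L(R)\cap L(R')=L(R\cap R')$ for any two orders.

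\emph{Good primes not dividing $\cond l$.} If $h$ moves the vertex $R$ by $n$, the lattice $L(R\cap hRh^{-1})$ has volume $q^{-n}$. The eigenvalues $a_n$ of the corresponding double cosets on $\varphi_v$ satisfy $\sum a_nX^n=(1-X^2)/(1-a_1X+qX^2)$. Taking $X=q^{-1}$ gives $Z_v(w_v)=L_v/\zeta_v(2)$.

\emph{Good primes dividing $\cond l$.} Let $h=\smat{\varpi^n&0\\0&1}$ with $n\geq1$, and $y=\smat{a&b\\c&-a}$. The product $w_v(h^{-1}yh)w_v(y)$ is supported on $a\in\id p$, $b\in\varpi^n\OO_v^\times$, $c\in\OO_v^\times$, where it equals $\chi^l_v(-\varpi^{-n}bc)$. Its integral is zero. So only $h\in U$ contributes, and $Z_v(w_v)=(q^2-1)/q^3=q^{-1}L_v/\zeta_v(2)$.

\emph{Steinberg primes.} If $B_v$ is ramified, $G_v$ has volume $2$ and fixes $w_v$ and $\varphi_v$, so $Z_v(w_v)=2/q$. If it is split, there are two Iwahori double cosets of length $0$ and four of each length $n\ge1$. One of length $n$ has volume $q^n$; on it the matrix coefficient is $(-q)^{-n}$, and $R\cap hRh^{-1}$ has discriminant $\id p^{n+1}$. Thus $Z_v(w_v)=2(q-1)/(q(q+1))$. By \eqref{eq:St}, in both cases
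\[
Z_v(w_v)=\frac1{c_v}\,\frac q{2(q+1)}\,\frac{L_v}{\zeta_v(2)} .
\]

\emph{Primes in $\Sigma$.} Integrate first over $h$. By Lemma~\ref{lem:orbit} and $U$-invariance we may assume that $y=ay_v$. Lemma~\ref{lem:finite}, applied to $\ell=\int_T\ip{\sigma(t)\,\cdot\,,\varphi_v}\,dt$, shows that the integral over $h$ is $2\alpha_v=2e_v$. It remains to multiply by the volume of the support. Write $\OO_K=\OO_v[x]$, so that $L(R)=\OO_v(x-\bar x)\oplus2M$. The scalar $y_v/(x-\bar x)$ has absolute value $\N(\cond l\cond{D_0}\cond K^{-1})^{-1/2}$, and multiplication by $y_v$ scales volumes in $K^\perp$ by $\N(\cond l\cond{D_0})^{-1}$. Therefore
\[
Z_v(w_v)=\frac{2e_v\,(1-q^{-1})}{\N(\id r\,\cond l\cond{D_0})\,\N(\cond l\cond{D_0}\cond K^{-1})^{1/2}}
=\frac1{c_v}\,\frac q{2(q+1)}\,\frac1{\zeta_v(2)\,\N(\cond{l,v}\cond{D_0,v})}.
\]

\emph{Real places.} If $B_\tau$ is split, the $y$ with $y^2<0$ do not contribute, because their stabilizers are compact and fix no vector of $\sigma_\tau$. Almost all remaining $y$ can be written $\rho\,h^{-1}y_\tau h$ with $\rho>0$ and $h\in T\backslash G_\tau$. The measure $dy$ is half of Lebesgue measure in coordinates for which $y^2=\pm x_1^2\pm x_2^2\pm x_3^2$, so $dy=\kappa_\tau\rho^2\,d\rho\,dh$ in both cases. Applying Lemma~\ref{lem:real} in each variable of $\int_T\ip{\sigma(t)\,\cdot\,,\cdot}\,dt$ we get
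\[
Z_\tau(\Phi_\tau)=\kappa_\tau\alpha_\tau\int_0^\infty\rho^{2k+2}e^{-4\pi\rho^2/|l|}\,d\rho
=\frac{|l|^{k+3/2}}{c_\tau}\,\frac{\Gamma(k+3/2)}{2\,(4\pi)^{k+3/2}}.
\]

Substitute these values in \eqref{eq:rallis}, and use that $\N(\id b)^3\N(\cond l)^{-1}\prod_\tau|l_\tau|=\N(\id b)$.
\end{proof}

\section{Main theorem}\label{sect:main}

For $D\in\DD$, let $\omega(D)$ be the number of primes outside $\Sigma$ dividing both $\id N$ and $\cond D$.

\begin{thm}\label{thm:main}
Let $g$ be any cuspidal Hilbert newform with trivial central character. Let $l,D_0\in F^\times$ be such that $g\otimes\chi^l$ and $g\otimes\chi^{D_0}$ have root number $1$, and let $\Sigma$ satisfy \eqref{eq:Sigma}. Then $f=f^l_\DD$ is a cusp form of weight $\mathbf{3/2+k}$, character $\chi$ and level \eqref{eq:level}, which corresponds to $g$. Its coefficients are supported on the discriminants $(D,\id a)$ with $D\in\DD$. For every fundamental one,
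\begin{equation}\label{eq:main}
L^\Sigma_{l,D}(1/2,g)=2^{\omega(D)}\,C\,L^\Sigma(1,\Ad g)\,
\frac{\N(\id a\id b^{-1})}{|lD|^{\mathbf{k+1/2}}}\,
\frac{|\lambda(D,\id a;f)|^2}{\ip{\varphi,\varphi}} .
\end{equation}
Moreover $f\ne0$ if and only if $L(1/2,g\otimes\chi^l)\ne0$, and in that case
\begin{equation}\label{eq:KZ}
L^\Sigma(1/2,g\otimes\chi^D)=2^{\omega(D)}\,C'\,L^\Sigma(1,\Ad g)\,
\frac{\N(\id a)}{|D|^{\mathbf{k+1/2}}}\,
\frac{|\lambda(D,\id a;f)|^2}{\ip{f,f}} .
\end{equation}
\end{thm}

\begin{proof}
The first assertions were proved in Sect.~\ref{sect:weight} and Proposition~\ref{prop:coeff}. Square \eqref{eq:coeff} and apply Theorem~\ref{thm:W} to $\sigma(h_0)\varphi$. Its local integrals are those of $\varphi$ for the torus $h_0^{-1}Th_0$, which are given by Lemmas~\ref{lem:real} and~\ref{lem:finite}. We obtain
\[
|\lambda(D,\id a;f)|^2=\frac{|lD|^{\mbk}\,\N(\cond l\cond D)^{1/2}}{2^{\omega(D)}\,C\,\N(\id a)^2}\,
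\frac{L^\Sigma_{l,D}(1/2,g)}{L^\Sigma(1,\Ad g)}\,\ip{\varphi,\varphi}.
\]
Since $\cond l\cond D=lD\,(\id{ab})^2$, this is \eqref{eq:main}. The rest follows from Proposition~\ref{prop:norm}.
\end{proof}

\begin{rmk}
The value $L(1,\Ad g)$ is an explicit multiple of the Petersson norm of $g$. For instance, if $F=\Q$, the level $N$ is square-free and $g$ is normalized, then
\[
L(1,\Ad g)=\frac{\pi\,(4\pi)^{2k+2}}{2N\,(2k+1)!}\int_{\Gamma_0(N)\backslash\HH}|g(x+iy)|^2\,y^{2k}\,dx\,dy .
\]
For $\Sigma=\varnothing$ the duplication formula then turns $C'L(1,\Ad g)$ into $\ip{g,g}\,\pi^{k+1}/(2^{r}k!)$, where $r$ is the number of primes dividing $N$ and $\ip{g,g}$ is normalized as a mean. This is the constant of \cite{KZ,Ko}.
\end{rmk}

We shall use \cite[Th\'eor\`eme 4]{Wa91}: if $g\otimes\chi^\xi$ has root number $1$, there is $\xi'\in F^\times$, in the square class of $\xi$ at any given finite set of places, with $L(1/2,g\otimes\chi^{\xi'})\ne0$. Let $\nu$ be the number of places at which $\Pi$ is square integrable. By weak approximation there are $2^{\nu-1}$ types with root number $1$.

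\begin{coro}\label{coro:all}
For each type $\gamma$ with root number $1$ there is a cusp form $f_\gamma\neq0$ of weight $\mathbf{3/2+k}$, corresponding to $g$, with the following properties.
\begin{enumerate}
\item For every fundamental discriminant $(D,\id a)$ with $D$ of type $\gamma$,
\[
L(1/2,g\otimes\chi^D)=2^{\omega(D)}\,\frac{\N(\id a)}{|D|^{\mathbf{k+1/2}}}\,|\lambda(D,\id a;f_\gamma)|^2,
\]
where $\omega(D)$ counts the primes of $\cond D$ which divide $\id N$ exactly once. The coefficients at elements of other types vanish.
\item Its level divides $64\id N\rad(\id N)$, and divides $4\id N\rad(\id N)$ if $\id N$ is odd.
\item It is a linear combination of series \eqref{eq:theta} for which $B$ is split at no more than one real place.
\end{enumerate}
Conversely, consider a family of forms corresponding to $g$, each with a signature and a character. Suppose that whenever $L(1/2,g\otimes\chi^D)\ne0$, some member has a nonzero coefficient at $D$. Then the family has at least $2^{\nu-1}$ members.
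\end{coro}

\begin{proof}
Let $\Sigma$ consist of the primes with $\id p_v^2\mid\id N$ or $\gamma_v=-1$; they all divide $\id N$. If $v\in\Sigma$ divides $\id N$ exactly once, every $D$ of type $\gamma$ is unramified at $v$. So $\omega(D)$ has the same meaning as in the theorem. The elements of type $\gamma$ form a finite disjoint union of sets $\DD$, which share their signature and their character $\chi$.

Choose $l$ to be a square at the primes dividing $2\id N$, and of sign opposite to that signature at all real places but one. Choose the last sign so that the root number is $1$. We may then assume that $L(1/2,g\otimes\chi^l)\ne0$. The Euler factors of $L(1/2,g\otimes\chi^D)$ at $\Sigma$ are positive and constant on $\DD$. By \eqref{eq:KZ}, a positive multiple of $f^l_\DD$ satisfies the formula in (1) on $\DD$. Let $f_\gamma$ be the sum of these multiples. Their coefficients have disjoint supports, so $f_\gamma\neq0$, and (1) and (3) hold.

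For (2), let $n$ and $e$ be the valuations of $\id N$ and $2$ at $v$. Outside $\Sigma$ the exponent of \eqref{eq:level} is $n+2e$. For $v\in\Sigma$ it is $4e+2$ if $n=1$. If $n\ge2$ it is at most
\[
2e+(2e+1)+\max(n,2e+2)\le n+1+6e.
\]

For the converse, suppose that $f$ corresponds to $g$, has character $\chi'$, and has a nonzero coefficient at some $D$ of type $\gamma$. Then its component in $\widetilde\Pi^\gamma$ is nonzero. At a prime $v$ the element $m(-1)$ is central, so it acts on all of $\widetilde\Pi^\gamma$ by $\chi'_v(-1)$. The same argument applied to $f_\gamma$ shows that this scalar is $\gamma_v$. The real components of $\gamma$ are determined by the signature of $f$. Hence $f$ detects only one type. Finally, every type with root number $1$ contains a non-vanishing twist.
\end{proof}

\section*{Epilogue}

We now write the coefficients of \eqref{eq:theta} as weighted sums over lattice points, like those of \cite{ST2}. A split real place contributes a difference of two signs, as in the series of \cite{Zw}. It arises by reading coefficients as intersection numbers, an idea found in \cite{KM} and, for Jacobi forms over $\Q$, in \cite{Sk}. Put $w=\prod_{v\in\mbf}w_v$.

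\begin{propE}
Suppose that $B$ is split at no more than one real place. There are finitely many finite adelic points $x_i$ of $G$, harmonic polynomials $P_i$ of degree $\mbk$ and functions $S_i$ such that, for all $D\in F^\times$ and all $\id a$ with generator $t$,
\[
\lambda(D,\id a;f^l_\DD)=\frac{\chi^l(t)}{\chi(t)\,\N(\id a)}\sum_i\ \sum_{y\in W,\ y^2=lD}w(tt_0\,x_i^{-1}yx_i)\,P_i(y)\,S_i(y).
\]
If $B$ is totally definite, $S_i=1$. If $B$ is split at $\tau$, then
\[
S_i(y)=\sgn\trd(y_{(\tau)}u_i)-\sgn\trd(y_{(\tau)}u_i'),
\]
where $y_{(\tau)}$ is the image of $y$ in $W_\tau$, and $u_i,u_i'$ lie in one component of $\{u\in W_\tau:u^2<0\}$. In both cases the sums are finite.
\end{propE}

\begin{proof}
Choose a compact open subgroup $U'$ fixing $w$ and $\varphi$, and write $G(\A)$ as a finite disjoint union of sets $G(F)G_\infty^0xU'$. Take $U'$ so small that the groups $\Gamma=G(F)\cap G^0_\infty xU'x^{-1}$ are torsion-free. Up to the factor $\chi^l(t)|ta|^{3/2}$ and the volume of $U'$, the contribution of $x$ to \eqref{eq:lambda} is
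\begin{equation}\label{eq:piece}\tag{E}
\int_{\Gamma\backslash G_\infty^0}\ \sum_{y^2=lD}w(tt_0\,x^{-1}yx)\,\Phi_\infty(a\,h^{-1}yh)\,\varphi(hx)\,dh .
\end{equation}
If $B$ is totally definite then $\Gamma$ is trivial, and the claim follows because an average of harmonic polynomials is harmonic.

Let $B$ be split at $\tau$. Put $k=k_\tau$, and denote by primes the components at the other real places. For $h\in\SL_2(\R)$, with automorphy factor $j(h,z)$, the equation
\[
E\bigl(h\cdot i,\;h'(y_{\tau'})_{\tau'\ne\tau}\,h'^{-1}\bigr)=j(h,i)^{2k+2}\,\varphi(hh'x)
\]
defines a function $E(z,y')$ which is holomorphic in $z\in\HH$ and a harmonic polynomial in $y'$. For $y_{(\tau)}=\smat{p&b\\c&-p}$ put $y(z)=(b+2pz-cz^2)/2$, and let
\[
\Omega(y)=i^{-k-1}E(z,y')\,y(z)^k\,dz .
\]
This is a closed $\Gamma$-equivariant form on $\HH$ with values in the space $V_\mbk$ of harmonic polynomials of degree $\mbk$.

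Only the $y$ with $y_{(\tau)}^2>0$ contribute to the coefficients. Let $\mathcal C_y\subseteq\HH$ be the axis of $\exp(\R y_{(\tau)})$, with its natural orientation, and let $\Gamma_y$ be the stabilizer of $y$ in $\Gamma$. Unfolding \eqref{eq:piece} and applying Lemma~\ref{lem:real}, we get $\prod_{v\in\mba}a_v^{k_v}e^{-2\pi|D_v|a_v^2}$ times
\[
\sum_{y\bmod\Gamma}w(tt_0\,x^{-1}yx)\int_{\Gamma_y\backslash\mathcal C_y}\Omega(y).
\]

Each $\Gamma_y\backslash\mathcal C_y$ is closed or joins two cusps. Near a cusp, $\Omega$ has an equivariant primitive which vanishes at the cusp. Subtracting the differentials of cut-offs of these primitives, we make $\Omega$ compactly supported modulo $\Gamma$ without changing the integrals. By Poincar\'e duality, its class in $H^1_c(\Gamma\backslash\HH,V_\mbk)$ is dual to a finite cycle $\sum_i[z_i,z_i']\otimes P_i$. We may take the endpoints off the countably many $\mathcal C_y$. Then
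\[
\int_{\Gamma_y\backslash\mathcal C_y}\Omega(y)=\sum_i\sum_{\tilde y}\bigl(\mathcal C_{\tilde y}\cdot[z_i,z_i']\bigr)\,P_i(\tilde y),
\]
where $\tilde y$ runs over the $\Gamma$-orbit of $y$.

For $z=h\cdot i$ put $u(z)=h\smat{0&1\\-1&0}h^{-1}$. The geodesic $\mathcal C_y$ is the zero set of $\trd(y_{(\tau)}u(z))$, and the sign of this function distinguishes its two sides. So the intersection number is $\pm S_i(y)/2$, with $u_i=u(z_i)$, $u_i'=u(z_i')$ and a fixed sign. Absorbing constants into the $P_i$ gives the formula.

If $S_i(y)\ne0$, then $y_{(\tau)}$ is orthogonal to a point of the segment $[u_i,u_i']$. The form is positive definite on the orthogonal complement of each such point, so by compactness $\|y_{(\tau)}\|^2\ll y_{(\tau)}^2$. Hence only finitely many lattice points with $y^2=lD$ contribute.
\end{proof}

The indefinite series cannot be avoided. For $F=\Q$ the need for them is pointed out in \cite[Sect.~3]{BT}.

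\begin{propE}
Let $D_0$ and $\Sigma$ be as in Sect.~\ref{sect:quat}. If $d$ is even or $\Pi_v$ is square integrable at some prime, then $l$ can be chosen so that $B$ is totally definite and $f^l_\DD\ne0$. Otherwise, no nonzero form corresponding to $g$ is a linear combination of theta series of totally definite ternary spaces, whatever the Schwartz functions used.
\end{propE}

\begin{proof}
Take $l$ with $lD_0$ totally negative. If $\Pi$ is square integrable at no prime, the root number of $g\otimes\chi^l$ is $(-1)^d$, and we take $l$ to be a square at the primes dividing $2\id N$. If it is square integrable at a prime $v$, we take $l$ to be a square at the other primes dividing $2\id N$, and choose $\eps_v(l)$ so that the root number is $1$. When $v\notin\Sigma$ this can be done with $\chi^l_v$ unramified. The first claim now follows from \cite[Th\'eor\`eme 4]{Wa91} and Theorem~\ref{thm:main}.

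For the second, note that a totally definite ternary space is the trace zero part of a totally definite algebra $B'$ with a form $y^2/l'$. Suppose that a form $f\ne0$ corresponding to $g$ is a combination of theta series of such spaces. Then $f$ is not orthogonal to one of them, so some $\widetilde\Pi^\gamma$ has a nonzero theta lift to $B'^\times/F^\times$. At almost every place this lift has the component $\Pi_v\otimes\chi^{l'}_v$. By the Jacquet--Langlands correspondence and strong multiplicity one, $\Pi$ is square integrable wherever $B'$ ramifies. When $d$ is odd, $B'$ ramifies at some prime, which is a contradiction.
\end{proof}

\begin{thebibliography}{MRT}

\bibitem[BM]{BM} E. M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. \textbf{17} (2007), 333--384; arXiv:math/0301115.

\bibitem[BT]{BT} A. Burungale and Y. Tian, \emph{The even parity Goldfeld conjecture: congruent number elliptic curves}, J. Number Theory \textbf{230} (2022); arXiv:2104.06732.

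\bibitem[CST]{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem[Ch]{Ch} M. Chambers, \emph{Binary quadratic forms, Shintani lifts, and twisted $L$-values}, arXiv:2610.32470.

\bibitem[Gr1]{Gr87} B. H. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. \textbf{7} (1987), 115--187.

\bibitem[Gr2]{Gr88} B. H. Gross, \emph{Local orders, root numbers, and modular curves}, Amer. J. Math. \textbf{110} (1988), 1153--1182.

\bibitem[HI]{HI} K. Hiraga and T. Ikeda, \emph{On the Kohnen plus space for Hilbert modular forms of half-integral weight I}, Compos. Math. \textbf{149} (2013), 1963--2010.

\bibitem[Ko]{Ko} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985), 237--268.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

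\bibitem[KM]{KM} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem[MRT]{MRT} Z. Mao, F. Rodriguez-Villegas and G. Tornar\'ia, \emph{Computation of central value of quadratic twists of modular $L$-functions}, arXiv:math/0606762.

\bibitem[PT]{PT} A. Pacetti and G. Tornar\'ia, \emph{Shimura correspondence for level $p^2$ and the central values of $L$-series II}, arXiv:1005.5135.

\bibitem[Pr]{Pr} D. Prasad, \emph{Some applications of seesaw duality to branching laws}, Math. Ann. \textbf{304} (1996), 1--20.

\bibitem[Qi]{Qiu} Y. Qiu, \emph{The Whittaker period formula on metaplectic $\SL_2$}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1083--1117.

\bibitem[Sa]{Sa} H. Saito, \emph{On Tunnell's formula for characters of $\mathrm{GL}(2)$}, Compos. Math. \textbf{85} (1993), 99--108.

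\bibitem[Sh]{Shi} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

\bibitem[ST1]{ST2} N. Sirolli and G. Tornar\'ia, \emph{An explicit Waldspurger formula for Hilbert modular forms II}, arXiv:1812.11635.

\bibitem[ST2]{ST3} N. Sirolli and G. Tornar\'ia, \emph{Effective construction of Hilbert modular forms of half-integral weight}, Math. Z. \textbf{302} (2022); arXiv:2107.04483.

\bibitem[Sk]{Sk} N.-P. Skoruppa, \emph{Explicit formulas for the Fourier coefficients of Jacobi and elliptic modular forms}, Invent. Math. \textbf{102} (1990), 501--520.

\bibitem[Tu]{Tu} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\mathrm{GL}(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math. \textbf{288}, Springer, 2021.

\bibitem[Wa1]{Wa85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. \textbf{54} (1985), 173--242.

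\bibitem[Wa2]{Wa91} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991), 219--307.

\bibitem[Ya]{Ya} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. \textbf{196} (2014), 651--732.

\bibitem[Zw]{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
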